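\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\ch}{ch}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\wg}{\widehat{\fg}}
\newcommand{\wh}{\widehat{\fh}}
\newcommand{\wW}{\widehat{W}}
\newcommand{\wR}{\widehat{R}}
\newcommand{\wrh}{\widehat{\rho}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{On the Kac--Wakimoto character formulas of level $-1$:\\
a proof by Weyl group symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
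\setcounter{section}{-1}

\section*{Abstract}
We give a short proof of the Kac--Wakimoto character formulas for irreducible
modules of level $-1$ over the affine Lie algebras of types $A$ and $C$. It follows
the classical proof of the Weyl--Kac formula, with anti-invariance of the numerator
replaced by a three-term relation, and it uses no free fields, Lie superalgebras or
Kazhdan--Lusztig polynomials. The same argument gives the known character formula
for the Deligne series.

\section{Introduction}

Consider a finite-dimensional simple complex Lie algebra $\fg$ of rank $\ell$ and its
affinization $\wg=\fg[t,t^{-1}]\oplus\CC K\oplus\CC d$; our general reference is
\cite{K90}. The Cartan subalgebras $\fh\subset\wh$ are identified with their duals by
the normalized invariant form $(\,.\,|\,.\,)$. To the nodes $i=0,\dots,\ell$ of the
Dynkin diagram of $\wg$ are attached the simple roots $\al_i$, the coroots
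$\al_i^\vee$, the Chevalley generators $e_i,f_i$, the reflections $r_i$, and the
fundamental weights $\La_i$, with $\La_i(d)=0$. The fundamental weights of $\fg$ are
written $\bar\La_i$, its Weyl group $W$, its coroot lattice $Q^\vee$ and its dual
Coxeter number $h^\vee$. Each element of the affine Weyl group $\wW$ is uniquely
$wt_\gamma$ with $w\in W$ and $\gamma\in Q^\vee$, where
\[
t_\gamma(\la)=\la+\la(K)\gamma-\bigl((\la|\gamma)+\tfrac12\la(K)(\gamma|\gamma)\bigr)\delta
\]
and $\delta$ is the minimal positive imaginary root. We write $\ep$ for the sign
character of $\wW$, $\wrh=\sum_i\La_i$ for the Weyl vector,
$\wR=e^{\wrh}\prod_{\al>0}(1-e^{-\al})^{\operatorname{mult}\al}$ for the Weyl
denominator, and $q=e^{-\delta}$.

When the irreducible highest weight module $L(\La)$ is integrable, the Weyl--Kac
formula states that
\begin{equation}\label{WK}
\wR\ch L(\La)=\sum_{w\in W}\ep(w)w\sum_{\gamma\in Q^\vee}t_\gamma(e^{\La+\wrh}).
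\end{equation}
Its proof has two steps. By $s\ell_2$-theory the left side is anti-invariant under
$\wW$, and by the Casimir operator it has only one term with dominant exponent.

No $L(\La)$ of negative level is integrable. Nevertheless Kac and Wakimoto \cite{KW17}
showed that for a series of modules of level $-1$ over $\widehat{s\ell}_n$ and
$\widehat{sp}_n$, formula \eqref{WK} survives with $Q^\vee$ replaced by half of a
lattice. Their argument rests on three earlier results: the free field realization of
\cite{KW01}, the irreducibility theorems of Adamovi\'c and Per\v{s}e
\cite{AP12,AP14}, and the denominator identities for affine Lie superalgebras
\cite{KW94,G11}. A second route was found by Bezrukavnikov, Kac and Krylov
\cite{BKK22} in types $A,D,E$, and extended to the other types by Krylov and Suzuki
\cite{KS24}. It starts from the Kashiwara--Tanisaki character formula \cite{KT00} and
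evaluates the relevant Kazhdan--Lusztig polynomials through the Springer resolution.

In Sections 1 and 2 we prove all these formulas of Kac and Wakimoto (Theorems 1.1, 2.1
and 2.2 of \cite{KW17}, which keep their numbers here) by repairing the first step of
the proof of \eqref{WK}. If $L(\La)$ is not integrable at the node $i$, then inverting
$f_i$ shows that $r_i$ sends $\wR\ch L(\La)$ to a \emph{non-negative} combination of
numerators of irreducible modules. For the modules in question the braid relations
then force the coefficients. The resulting three-term relation is, up to signs, the one
satisfied by the indicator functions of half-lines in $\ZZ$, and this is the origin
of the half lattice. For $s\ell_n$ we quote only basic facts from \cite{K90}. For
$sp_n$ we also quote the classical structure of Verma modules over the
finite-dimensional algebra $sp_4$ and, only to obtain the product in
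Theorem~\ref{C1}, a Macdonald identity.

In Section 3 we obtain in the same way the formula for the Deligne series modules,
conjectured in \cite{KW17} and proved in \cite{BKK22}.

The tools are not new. The module used in Lemma~\ref{twist} is given by Arkhipov's
twisting functor; for finite-dimensional Lie algebras its effect on irreducible modules
was described by Andersen and Stroppel \cite{AS03}. Combining positivity with braid
relations is the idea behind Vogan's generalized $\tau$-invariant \cite{V79} and
Stembridge's rules for admissible $W$-graphs \cite{S08}. The $\wW$-modules that we
arrive at are versions of Lusztig's subregular cell modules \cite{L83}, and their
relation to these characters is explained in \cite{BKK22,KS24}; see \cite{SYZ26} for
a general conjecture. Our contribution is to derive these modules directly from the
numerators, so that none of the machinery of the earlier proofs is needed.

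\section{Proof of the level $-1$ character formula for $\widehat{s\ell}_n$}

\begin{theorem}\label{A}
Let $\fg=s\ell_n$ with $n\ge3$, and let $\La=-(1+s)\La_0+s\La_j$, where
$s\in\ZZ_{\ge0}$ and $j\in\{1,n-1\}$. Then
\begin{equation}\label{main}
\wR\ch L(\La)=\sum_{w\in W}\ep(w)w
\sum_{\substack{\gamma\in Q^\vee\\(\gamma|\bar\La_j)\ge0}}t_\gamma(e^{\La+\wrh}).
\end{equation}
\end{theorem}

We begin with an arbitrary $\fg$. Call $\la_i=(\la|\al_i^\vee)$ the \emph{labels} of a
weight $\la$, and call $\la$ \emph{dominant} if all $\la_i\ge0$. Fix a weight $\La$ with
integer labels and $-h^\vee<\La(K)<0$. Let $S$ be the set of weights with integer
labels that have the same level and the same square length as $\La+\wrh$. Each weight
of this level with integer labels is congruent modulo $\CC\delta$ to exactly one
element of $S$; we denote this congruence by $\equiv$. Only finitely many $\mu\in S$
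satisfy $\mu\ge\la$ for a given $\la\in S$, because the projection of such a $\mu$ to
$\fh^*$ is no longer than that of $\la$. As the level is positive, each $\wW$-orbit in
$S$ contains a unique dominant weight, and the stabilizer of that weight is generated
by the $r_i$ that fix it \cite[Propositions 3.12, 5.8]{K90}.

For $\la\in S$ put
\[
N_\la=\wR\ch L(\la-\wrh),\qquad D(\la)=\{i\mid\la_i\le0\}.
\]
The set $D(\la)$ is never empty, since $\la-\wrh$ has negative level. The Casimir
operator gives \cite[Proposition 9.8]{K90}
\begin{equation}\label{tri}
N_\la=e^\la+\sum_{\mu\in S,\ \mu<\la}c_\mu e^\mu,\qquad c_\mu\in\ZZ .
\end{equation}
If $i\notin D(\la)$, then $e_i$ and $f_i$ are locally nilpotent on $L(\la-\wrh)$, so its
character is $r_i$-invariant. Since $r_i\wR=-\wR$, we get
\begin{equation}\label{skew}
r_iN_\la=-N_\la\quad\text{if } i\notin D(\la).
\end{equation}

Let $E$ be the $\wW$-module of all formal series $\sum_{\la\in S}c_\la e^\la$ with
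$c_\la\in\ZZ$. By \eqref{tri} and the finiteness noted above, every $F\in E$ has a unique
expansion $F=\sum_\la[F:\la]N_\la$, and each integer $[F:\la]$ depends on finitely many
coefficients of $F$. So we may compute with such expansions term by term. We say that
$\la$ \emph{occurs} in $F$ if $[F:\la]\ne0$, and write $F\succeq0$ if all
$[F:\la]\ge0$. The character of a module $T$ in the category $\mathcal O$ is a sum of
characters of irreducible subquotients \cite[Proposition 9.7]{K90}. Hence
$\wR\ch T\succeq0$ whenever $\wR\ch T\in E$. Finally, put $\sigma_i=1+r_i$.

\begin{lemma}\label{twist}
If $i\in D(\la)$, then $r_iN_\la=N_\la+F$, where $F\succeq0$ and every $\mu$ occurring
in $F$ has $i\notin D(\mu)$. If $r_i\la\neq\la$, then $r_i\la$ occurs in $F$.
\end{lemma}

\begin{proof}
Write $\al,f,r$ for $\al_i,f_i,r_i$, and let $L=L(\la-\wrh)$. Since $\operatorname{ad}f$ is
locally nilpotent, the powers of $f$ form an Ore set in $U(\wg)$, and the vectors of $L$
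killed by some power of $f$ form a submodule. As $\la_i\le0$, this submodule misses the
highest weight vector, so it is zero. Thus $L$ embeds in its localization
$L_f=\bigcup_kf^{-k}L$. Let $T$ be the module $L_f/L$, twisted by an automorphism of
$\wg$ that acts on $\wh$ as $r$ \cite[Lemma 3.8]{K90}.

Put $\chi=\ch(L/fL)=(1-e^{-\al})\ch L$. Since $f^k$ identifies $f^{-k}L/f^{1-k}L$ with
$L/fL$,
\[
\ch T=\sum_{k\ge1}e^{-k\al}\,r(\chi).
\]
By the PBW theorem, each weight of $L/fL$ is $\la-\wrh$ minus a sum of positive roots
other than $\al$. These roots are permuted by $r$. Hence $T$ lies in $\mathcal O$ and its
weights are $\le r\la-\wrh$. Write $\wR=(1-e^{-\al})R'$. Then $N_\la=R'\chi$ and
$rR'=e^{-\al}R'$, so
\[
rN_\la=e^{-\al}R'\,r(\chi)=\wR\ch T\succeq0 .
\]

All weights occurring in $rN_\la$ are therefore $\le r\la$, and $[rN_\la:r\la]=1$. If
$r\la\ne\la$, then $r\la>\la$, and by comparing square lengths no element of $S$ lies
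strictly between them. By \eqref{tri} and \eqref{skew}, the coefficient of $e^\la$ is then
$0$ in $rN_\la$ and $-1$ in $N_{r\la}$. So in all cases $[rN_\la:\la]=1$, and
$F=rN_\la-N_\la\succeq0$.

This proves that $\sigma_iN_\mu-2N_\mu\succeq0$ for every $\mu$ with $i\in D(\mu)$, while
$\sigma_iN_\mu=0$ for the other $\mu$. As $F\succeq0$ and $\sigma_iF=(r^2-1)N_\la=0$, no
$\mu$ with $i\in D(\mu)$ occurs in $F$.
\end{proof}

When $D(\la)$ is a single node, $F$ can be found exactly.

\begin{lemma}\label{rel}
Let $\fg$ be simply laced of rank $\ge2$, and let $D(\la)=\{i\}$. Then
\begin{equation}\label{key}
r_iN_\la=N_\la+\sum_{\nu\in B(\la)}N_\nu,\qquad
B(\la)=\bigl\{\nu\in\{r_0\la,\dots,r_\ell\la\}\bigm|\nu_i>0\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
For $j\ne i$ let $S^{ij}=\{\mu\in S\mid\mu_i\le0<\mu_j\}$. For $\mu\in S^{ij}$ put
\[
GN_\mu=\sum_{\nu\in S^{ji}}[r_iN_\mu:\nu]\,N_\nu ,
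\]
and define $GN_\mu$ for $\mu\in S^{ji}$ by interchanging $i$ and $j$. Extended term by
term, $G$ preserves the relation $\succeq0$. We claim that
\begin{equation}\label{G}
GN_\mu=\sum_{\nu\in\{r_i\mu,\,r_j\mu\}\cap S^{ji}}N_\nu\qquad(\mu\in S^{ij}).
\end{equation}
Let $F$ be a series in which only weights from $S^{ij}$ occur. By \eqref{skew} and
Lemma~\ref{twist},
\begin{equation}\label{sG}
\sigma_jF=0,\qquad \sigma_j\sigma_iF=\sigma_jGF,\qquad
\sigma_iF=0\ \Rightarrow\ F=0,
\end{equation}
the last because $[\sigma_iF:\mu]=2[F:\mu]$ for $\mu\in S^{ij}$. The same holds with $i$ and
$j$ interchanged.

If $r_i$ and $r_j$ commute, \eqref{sG} gives $G=0$, and the sum in \eqref{G} is empty.
If $r_ir_j$ has order $3$, then
$\sigma_i\sigma_j\sigma_i-\sigma_i=\sigma_j\sigma_i\sigma_j-\sigma_j$. So \eqref{sG} gives
$\sigma_i(G^2F-F)=0$, whence $G^2=1$. The sum in \eqref{G} now has exactly one term:
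$\nu=r_i\mu$ if $\mu_i+\mu_j\le0$, and $\nu=r_j\mu$ otherwise. We show that $G$
interchanges $N_\mu$ and $N_\nu$. Exchanging the roles of $(i,\mu)$ and $(j,\nu)$ if
necessary, we may assume $\nu=r_i\mu$. By Lemma~\ref{twist}, $GN_\mu=N_\nu+F'$ with
$F'\succeq0$, so $N_\mu=GN_\nu+GF'$. Both summands are $\succeq0$ and $G$ is injective.
Hence $GN_\nu=N_\mu$ and $F'=0$, which proves \eqref{G}.

Now let $\nu\ne\la$ occur in $r_iN_\la$, and pick $j\in D(\nu)$. By Lemma~\ref{twist},
$j\ne i$ and $\nu\in S^{ji}$, and by hypothesis $\la\in S^{ij}$. So \eqref{G} shows that
$\nu\in B(\la)$ and that its coefficient is $1$. Conversely, given $\nu=r_k\la\in B(\la)$,
pick $j\in D(\nu)$, taking $j=k$ if $k\ne i$. Then \eqref{G} shows that $\nu$ occurs.
\end{proof}

The second step of the proof of \eqref{WK} needs almost no change.

\begin{lemma}\label{cas}
Let $\la\ge\mu$ be dominant elements of $S$, and suppose that $\la$ has exactly one zero
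label. Then $\mu=\la$.
\end{lemma}

\begin{proof}
Let $\la_b=0$ and $\la-\mu=\sum_ik_i\al_i$. From
$0=(\la-\mu|\la+\mu)=\sum_ik_i(\al_i|\la+\mu)$ we get $k_i=0$ for $i\ne b$. Then
$0\le\mu_b=-2k_b$, so $k_b=0$.
\end{proof}

Now let $\fg=s\ell_n$ and $\La=-(1+s)\La_0+s\La_1$. We number the nodes by all integers,
read modulo $n$. Let $\eta_1,\dots,\eta_n$ be the weights of $\CC^n$ in decreasing order,
and define $\eta_p$ for all $p\in\ZZ$ by $\eta_{p+n}=\eta_p-\delta$. Then
\begin{equation}\label{roots}
\al_p=\eta_p-\eta_{p+1}\equiv2\La_p-\La_{p-1}-\La_{p+1}.
\end{equation}
The group $\wW$ acts on $\ZZ$ by $w\eta_p=\eta_{w(p)}$. The reflection $r_i$ interchanges
$p$ and $p+1$ whenever $\al_p=\al_i$, and fixes all other integers. The group $W$ preserves
each block $\{kn+1,\dots,kn+n\}$, and $t_\gamma(p)=p+n(\gamma|\eta_p)$. Hence
\begin{equation}\label{half}
wt_\gamma(p)>0\iff(\gamma|\eta_p)\ge0\qquad(w\in W,\ 1\le p\le n).
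\end{equation}

Put $b=-s$, and define $\la^p\in S$ for $p\in\ZZ$ by
\[
\la^{b\pm m}\equiv\wrh-(m+1)\La_{b\pm m}+m\La_{b\pm(m+1)}\qquad(m\ge0).
\]
Then $\la^0=\La+\wrh$, $D(\la^p)=\{p\}$, and $\la^b$ is dominant. By \eqref{roots},
\begin{equation}\label{chain}
r_p\la^p=\la^p+m\al_p=\la^{p\mp1}\qquad(p=b\pm m,\ m>0).
\end{equation}
It follows that $B(\la^p)=\{\la^{p-1},\la^{p+1}\}$. Indeed, only $r_{p-1},r_p,r_{p+1}$ can
change the $p$-th label. For $p=b$ they send $\la^b$ to $\la^{b-1},\la^b,\la^{b+1}$. For
$p=b\pm m$ with $m>0$, the reflections $r_p$ and $r_{p\pm1}$ give $\la^{p\mp1}$ and
$\la^{p\pm1}$, while $r_{p\mp1}\la^p$ has $p$-th label $1-m\le0$.

Put $N^p=N_{\la^p}$. By \eqref{skew} and \eqref{key},
\begin{equation}\label{three}
r_pN^p=N^{p-1}+N^p+N^{p+1},\qquad r_iN^p=-N^p\quad\text{if }\al_i\ne\al_p .
\end{equation}
For $F\in E$ let $F_+$ be the sum of the terms of $F$ with dominant exponent. By
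\eqref{chain}, $\la^p<\la^b$ for $p\ne b$. So \eqref{tri} and Lemma~\ref{cas} give
\begin{equation}\label{dom}
(N^p)_+=\delta_{p,b}\,e^{\la^b}.
\end{equation}

\begin{lemma}\label{solve}
If elements $N^p\in E$ $(p\in\ZZ)$ satisfy \eqref{three} and \eqref{dom}, then
\[
N^0=\sum_{w\in\wW,\ w(1)>0}\ep(w)e^{w\la^0}.
\]
\end{lemma}

\begin{proof}
Let $h_p$ be the indicator function of $\{x\in\ZZ\mid x>p\}$. These functions are linearly
independent, and
\[
r_ph_p=h_{p-1}-h_p+h_{p+1},\qquad r_ih_p=h_p\quad\text{if }\al_i\ne\al_p .
\]
Define a linear map $\Phi$ on their span by $\Phi(h_p)=(-1)^pN^p$. By \eqref{three},
$w\Phi(h)=\ep(w)\Phi(wh)$ for all $w\in\wW$. The coefficient of $h_b$ in $h$ is
$h(b+1)-h(b)$. Taking $h=w^{-1}h_0$ and using \eqref{dom}, we obtain
\[
(w^{-1}N^0)_+=(-1)^b\ep(w)\bigl(h_0(w(b+1))-h_0(w(b))\bigr)e^{\la^b}.
\]
Every element of $S$ is conjugate to a dominant one, so this determines $N^0$. The
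stabilizer of $\la^b$ is $\{1,r_b\}$, and $r_b$ interchanges $b$ and $b+1$. Hence
\[
N^0=(-1)^b\sum_{w\in\wW,\ w(b+1)>0}\ep(w)e^{w\la^b}.
\]
The element $u=r_0r_{-1}\cdots r_{b+1}$, which has $s$ factors, satisfies $u\la^b=\la^0$,
$u(b+1)=1$ and $\ep(u)=(-1)^b$. Replacing $w$ by $wu$ gives the lemma.
\end{proof}

Since $\eta_1=\bar\La_1$, Lemma~\ref{solve} and \eqref{half} give \eqref{main} for $j=1$. The
diagram automorphism $p\mapsto-p$ gives it for $j=n-1$. Theorem~\ref{A} is proved.

\section{Proof of the level $-1$ character formulas for $\widehat{sp}_n$}

In this section $\fg=sp_n$ with $n=2\ell\ge4$. Denote by $\Theta(\La)$ the right side of
\eqref{main} with $j=1$, formed for this $\fg$. Let $\varphi(q)=\prod_{k\ge1}(1-q^k)$ and
\[
\Pi=e^{-\La_0}\frac{\varphi(q^2)}{\varphi(q)}
\prod_{\al}\ \prod_{k>0\text{ odd}}(1-e^\al q^k)^{-1},
\]
where $\al$ runs over the long roots of $\fg$.

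\begin{theorem}\label{C1}
\textup{(a)} If $\La=-(1+s)\La_0+s\La_1$ with $s\in\ZZ_{\ge1}$, then
$\wR\ch L(\La)=\Theta(\La)$.

\textup{(b)} $\ch L(-\La_0)=\frac12\bigl(\wR^{-1}\Theta(-\La_0)+\Pi\bigr)$.

\textup{(c)} $\ch L(-2\La_0+\La_2)=\frac1{2q}\bigl(\wR^{-1}\Theta(-\La_0)-\Pi\bigr)$.
\end{theorem}

\begin{theorem}\label{C2}
Let $(\La,\eta)$ be $(-\La_0,\ \bar\La_1)$ or $(-2\La_0+\La_2,\ \bar\La_2-\bar\La_1)$. Then
\[
\wR\ch L(\La)=\sum_{w\in W}\ep(w)w
\sum_{\substack{\gamma\in Q^\vee,\ (\gamma|\eta)\ge0\\(\gamma|\bar\La_\ell)\in2\ZZ}}
t_\gamma(e^{\La+\wrh}).
\]
\end{theorem}

We first extend Lemma~\ref{rel} to double edges. For this we use two classical facts
about a Verma module over $sp_4$. Each of its composition factors is the irreducible
quotient of a Verma submodule \cite{BGG71}, and each has multiplicity one \cite{J79}.
So a submodule having a given composition factor contains the corresponding Verma
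submodule. Consequently \emph{every submodule is generated by singular vectors}.

\begin{lemma}\label{down}
Let $r_ir_j$ have order $4$, let $\mu\in S^{ij}$, and suppose that $\nu=r_j\mu$ lies in
$S^{ji}$. Then $\nu$ occurs in $r_iN_\mu$.
\end{lemma}

\begin{proof}
The subalgebra $\fa$ generated by $\wh,e_i,f_i,e_j,f_j$ is the direct sum of $sp_4$ and an
abelian algebra. Let $L=L(\mu-\wrh)$, and let $L'$ be the $\fa$-submodule generated by its
highest weight vector. It is the sum of the weight spaces with weights in
$\mu-\wrh+\ZZ\al_i+\ZZ\al_j$. It is killed by the $e_k$ with $k\ne i,j$, and hence is
irreducible.

Write $L'=M/J$, where $M$ is a Verma module over $\fa$ with generator $v$. The weight
$\nu-\wrh$ of $f_j^{\mu_j}v$ is a maximal weight of $J$, of multiplicity one. As $J$ is
generated by singular vectors, its quotient by the submodule generated by the singular
vectors of all other weights is a non-zero module with highest weight $\nu-\wrh$. So $J$
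maps onto the irreducible $\fa$-module $L''$ with this highest weight. The contragredient
of the resulting length two quotient of $M$ is a non-split extension
\[
0\to L'\to V\to L''\to0 .
\]
The element $f=f_i$ is injective on $L'$, hence on $V$, since $L'$ is the only irreducible
submodule of $V$. It is locally nilpotent on $L''$, since $\nu_i>0$. Therefore
$V\subset V_f=L'_f$, and $L''\subset L'_f/L'\subset L_f/L$.

The $e_k$ with $k\ne i,j$ commute with $f$ and so kill $L'_f$. Thus $L''$ generates a
$\wg$-submodule of $L_f/L$ with highest weight $\nu-\wrh$. Both $e_i$ and $f_i$ are locally
nilpotent on it, so the twist does not change its character. Hence $L(\nu-\wrh)$ is a
subquotient of the module $T$ from the proof of Lemma~\ref{twist}.
\end{proof}

\begin{lemma}\label{relC}
Formula \eqref{key} holds for $\fg=sp_n$ whenever $D(\la)=\{i\}$.
\end{lemma}

\begin{proof}
It remains only to prove \eqref{G} when $r_ir_j$ has order $4$. In this case
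\[
\sigma_j\sigma_i\sigma_j\sigma_i-2\sigma_j\sigma_i
=\sigma_i\sigma_j\sigma_i\sigma_j-2\sigma_i\sigma_j ,
\]
so \eqref{sG} gives $G^3=2G$.

Join $\mu\in S^{ij}$ to $\nu\in S^{ji}$ if $\nu\in\{r_i\mu,r_j\mu\}$. Every component of this
graph is a path with three vertices. To see this, let $\al_j$ be the long root, and put
$(x,y)=(\mu_i+\mu_j,\mu_j)$. Then $r_i(x,y)=(y,x)$ and $r_j(x,y)=(x,-y)$, and the
components are
\[
(a,c),\ (a,-c),\ (-c,a)\quad(0<a\le c),\qquad
(a,-c),\ (-c,a),\ (-c,-a)\quad(a>c\ge0).
\]
By Lemmas \ref{twist} and \ref{down}, all neighbours of a vertex $\mu$ occur in $GN_\mu$. In
particular $G$ kills no non-zero $F\succeq0$. For a path $\mu',\mu,\mu''$ we have
\[
GN_\mu=N_{\mu'}+N_{\mu''}+F,\qquad GN_{\mu'}=N_\mu+F',\qquad GN_{\mu''}=N_\mu+F'',
\]
with $F,F',F''\succeq0$. Now $G$ kills $G^2N_\mu-2N_\mu=F'+F''+GF$, so $F=F'=F''=0$.
\end{proof}

Let $\La=-(1+s)\La_0+s\La_1$ with $s\ge0$. Number the nodes by all integers, now read
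modulo $n$ \emph{and up to sign}, so that the end nodes are the multiples of $\ell$.
Define $\eta_p$, $b$ and $\la^p$ exactly as in Section 1. The description of the action
on $\ZZ$ and formulas \eqref{roots}--\eqref{chain} remain valid, and so does
Lemma~\ref{solve}.

The computation of $B(\la^p)$, for $p=b\pm m$ and $m>0$, changes only in the treatment of
$r_{p\mp1}$. If $p$ is an end node, then $r_{p\mp1}=r_{p\pm1}$ gives nothing new.
Otherwise the $p$-th label of $r_{p\mp1}\la^p$ is $2-m$ or $1-m$, according as $p\mp1$ is
an end node or not. It is positive only when $m=1$ and $b$ is an end node.

So if $b$ is not an end node, the $N^p=N_{\la^p}$ satisfy \eqref{three} and \eqref{dom} as
before. If $b$ is an end node, then $\la^{b-m}=\la^{b+m}$, and there is one extra weight
\[
\mu=r_b\la^{b+1}\equiv\wrh-2\La_b+\La_{b+2},\qquad D(\mu)=\{b\},\qquad\mu<\la^b .
\]
In this case
\begin{equation}\label{fork}
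B(\la^b)=B(\mu)=\{\la^{b+1}\},\qquad B(\la^{b+1})=\{\la^b,\ \mu,\ \la^{b+2}\}.
\end{equation}
Hence \eqref{three} and \eqref{dom} hold again, provided we put $N^b=N_{\la^b}+N_\mu$ and
keep $N^p=N_{\la^p}$ for $p\ne b$. In both cases Lemma~\ref{solve} and \eqref{half} give
$N^0=\Theta(\La)$. For $s\ge1$ this is Theorem~\ref{C1}(a).

Now let $s=0$. Put $\la=\la^0=\wrh-\La_0$ and $r'=r_0r_1r_0$. Then
$\mu=r'\la=\wrh-2\La_0+\La_2-\delta$, so $N_\mu=q\wR\ch L(-2\La_0+\La_2)$. We have just
shown that
\begin{equation}\label{plus}
N_\la+N_\mu=\Theta(-\La_0)=\sum_{w\in\wW,\ w(1)>0}\ep(w)e^{w\la}.
\end{equation}
The elements $wt_\gamma$ with $(\gamma|\bar\La_\ell)$ even form a subgroup $\wW'$ of index two
in $\wW$. It contains $r_1,\dots,r_\ell$ but not $r_0$, so it is generated by
$r',r_1,\dots,r_\ell$. By \eqref{fork} and \eqref{skew}, the series $N_\la-N_\mu$ is fixed by
$r_0$ and changes sign under the other $r_i$. Its only term with dominant exponent is
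$e^\la$, and $\la$ has stabilizer $\{1,r_0\}$. Therefore
\begin{equation}\label{minus}
N_\la-N_\mu=\sum_{w\in\wW'}\ep(w)e^{w\la}.
\end{equation}

Let $X_p$ be the part of the sum \eqref{minus} with $w(p)>0$. Splitting \eqref{plus} along
$\wW=\wW'\sqcup\wW'r_0$ gives $N_\la+N_\mu=X_1-X_0$. From $\eta_p+\eta_{1-p}=\delta$ we get
$w(0)+w(1)=1$, so \eqref{minus} reads $N_\la-N_\mu=X_1+X_0$. Thus $N_\la=X_1$ and
$N_\mu=-X_0$. Replacing $w$ by $wr'$ in $X_0$ and using $r'(0)=2$, we find
\[
N_\la=\sum_{w\in\wW',\ w(1)>0}\ep(w)e^{w\la},\qquad
N_\mu=\sum_{w\in\wW',\ w(2)>0}\ep(w)e^{w\mu}.
\]
By \eqref{half} this is Theorem~\ref{C2}, since $\eta_1=\bar\La_1$ and
$\eta_2=\bar\La_2-\bar\La_1$.

Finally, $r_0\al_1,\al_1,\dots,\al_\ell$ are the simple roots of an affine root system of
type $A^{(2)}_{n-1}$ (called $D_3^{(2)}$ if $n=4$), with Weyl group $\wW'$ and Weyl vector
$\la$. Its roots are obtained from those of $\wg$ by deleting, for each odd $k$, the roots
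$\al+k\delta$ with $\al$ long, and lowering the multiplicity of $k\delta$ by one
\cite[Proposition 6.3, Corollary 8.3]{K90}. Its Weyl denominator is therefore $\wR\,\Pi$. By
the denominator identity \cite[(10.4.4)]{K90} this equals the sum in \eqref{minus}. Taking
half the sum and half the difference of \eqref{plus} and \eqref{minus} gives
Theorem~\ref{C1}(b) and (c).

\section{The character formula for the Deligne series}

In this section $\fg$ has type $D$ or $E$, so the Dynkin diagram of $\wg$ is a tree. The
following theorem is due to Bezrukavnikov, Kac and Krylov \cite{BKK22}.

\begin{theorem}\label{DE}
Let $\la$ be a dominant weight of level less than $h^\vee$, with integer labels, whose only
zero label is at the node $b$. Let $0=i_0,i_1,\dots,i_m=b$ be the path from $0$ to $b$. Put
$\La=r_{i_0}\cdots r_{i_{m-1}}\la-\wrh$ and $\al=\delta-\al_{i_0}-\dots-\al_{i_m}$. Then
\[
\wR\ch L(\La)=\frac12\sum_{w\in W}\ep(w)w\sum_{\gamma\in Q^\vee}
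\bigl((\al|\gamma)+1\bigr)t_\gamma(e^{\La+\wrh}).
\]
\end{theorem}

\begin{proof}
Root the tree at $b$. Put $u_b=1$ and $c_b=0$, and for a child $k$ of $i$ put $u_k=r_ku_i$
and $c_k=c_i+\la_k$. Let $\la^i=u_i\la$, so that $\la^0=\La+\wrh$. By induction, the label of
$\la^i$ is $-c_i$ at $i$, is $c_k$ at each child $k$ of $i$, is $\la_i$ at the parent of $i$,
and is positive elsewhere. As $\la_i\le c_i$, it follows that $D(\la^i)=\{i\}$ and
$B(\la^i)=\{\la^k\mid k\sim i\}$, where $\sim$ denotes adjacency.

Define a linear map $\Phi$ on the weights with integer labels, taken modulo $\CC\delta$, by
$\Phi(\La_i)=\ep(u_i)N_{\la^i}$. Since $r_i\La_i\equiv-\La_i+\sum_{k\sim i}\La_k$, formulas
\eqref{skew} and \eqref{key} give $w\Phi(\xi)=\ep(w)\Phi(w\xi)$. By Lemma~\ref{cas},
$\Phi(\xi)_+=(\xi|\al_b)e^\la$. Taking $\xi=w^{-1}\La_0$ and arguing as in Lemma~\ref{solve},
we obtain
\[
N_{\la^0}=\frac12\sum_{w\in\wW}\ep(w)\,(\La_0|wu_0\al_b)\,e^{w\la^0}.
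\]
It remains to note that $u_0\al_b=\delta-\al$, and that
$(\La_0|wt_\gamma(\delta-\al))=(\al|\gamma)+1$ for $w\in W$.
\end{proof}

\begin{example}
Take $\la=\wrh-\La_b$, where $\La_b$ has level $m+1$. Then the level and the $0$-th label of
$\La$ both equal $-(m+1)$, and its other labels are non-negative, so
$\La\equiv-(m+1)\La_0$. This gives the characters of $L(-k\La_0)$ for $1\le k\le 2,3,4,6$ in
types $D_4,E_6,E_7,E_8$ respectively.
\end{example}

\end{document}
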